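\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\BH{\mathbf H}
\def\Ga{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\PSL{\mathrm{PSL}}
\def\End{\mathrm{End}}
\def\fix{\mathrm{fix}}

\begin{document}

\title[Large families of isospectral 1-cusped covers]{Large families of
isospectral 1-cusped covers of every 1-cusped hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every orientable 1-cusped hyperbolic 3-manifold has, for all large
$n$, at least $n^{1/8}$ covers of degree at most $n$ that are 1-cusped,
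isospectral and pairwise non-isometric. For a suitable manifold the number of
such covers grows at least linearly in $n$. We also show that polynomial growth
is the most that Sunada's method can give for 1-cusped covers, in contrast with
the closed case. Along the way we prove that a 1-cusped hyperbolic 3-manifold
which is not fibered, or has first Betti number at least two, has a 1-cusped
cover whose fundamental group maps onto a non-abelian free group.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

Kac's question \cite{Kac}, whether the spectrum determines the geometry, has a
negative answer for closed hyperbolic 3-manifolds \cite{Vig,Reid}. Garoufalidis
and Reid \cite{GR} showed that the answer remains negative for manifolds with a
single cusp. They applied Sunada's method \cite{Su} to obtain infinitely many
\emph{pairs} of isospectral, non-isometric 1-cusped manifolds. Their pairs cover
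specially chosen manifolds, which are non-arithmetic, minimal in their
commensurability class, and have a suitable representation onto $\PSL(2,7)$ or
$\PSL(2,11)$. Linowitz \cite{Li} later found pairs with arbitrarily many cusps.

Our main result removes every hypothesis on the base manifold, and replaces
pairs by families whose size is a power of the volume. All hyperbolic
3-manifolds in this paper are orientable and of finite volume.

\begin{theorem}
\label{main}
Let $M$ be any 1-cusped hyperbolic 3-manifold. For all sufficiently large $n$,
there are at least $n^{1/8}$ covers of $M$, of a common degree at most $n$, that
are 1-cusped, isospectral and pairwise non-isometric.
\end{theorem}

Isospectral is meant in the sense of \cite{GR}, which we recall in Section
\ref{sec.iso}. As there, the covers have infinite discrete spectrum, the same
Eisenstein series and the same complex length spectrum. The theorem applies, for
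instance, to every hyperbolic knot complement. To our knowledge it was not known
that isospectral sets of 1-cusped hyperbolic 3-manifolds can be arbitrarily
large, nor that an arbitrary $M$ has even one such pair of covers. If we may
choose $M$, the exponent improves.

\begin{theorem}
\label{linear}
There are a 1-cusped hyperbolic 3-manifold $M$ and a constant $c>0$ for which
Theorem \ref{main} holds with $cn$ in place of $n^{1/8}$.
\end{theorem}

For closed manifolds, Sunada's method gives isospectral sets of size
$V^{c\log V}$ and volume at most $V$. This is due to Brooks, Gornet and
Gustafson \cite{BGG} for surfaces, and to McReynolds \cite{Mc} for hyperbolic
manifolds of any dimension. It is natural to hope for the same with one cusp. Our
third result shows that the method cannot deliver this. Call two finite covers
of $M$ \emph{Sunada equivalent} if the associated permutation characters of
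$\pi_1(M)$ are equal. The covers in Theorems \ref{main} and \ref{linear} are of
this kind.

\begin{theorem}
\label{upper}
There is an absolute constant $C$ such that, for every 1-cusped hyperbolic
3-manifold $M$, a set of pairwise non-isomorphic, Sunada equivalent, 1-cusped
covers of $M$ of degree $n$ has at most $n^C$ elements.
\end{theorem}

The difficulty in Theorem \ref{main} is that the usual sources of covers, such as
subgroup separability and largeness, give no control on the number of cusps. In
Section \ref{sec.sunada} we build isospectral families from an affine action of
$\pi_1(M)$ on a line. In Sections \ref{sec.free} and \ref{sec.proof} we show that
some 1-cusped cover of $M$ always has such an action. The main step is a
cut-and-paste argument that merges many cusps into one; it relies on the work of
Agol, Groves, Manning and Wise on Dehn filling. Theorems \ref{linear} and
\ref{upper} are proved in Sections \ref{sec.linear} and \ref{sec.upper}.

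\section{Isospectrality for 1-cusped covers}
\label{sec.iso}

Throughout, $M=\BH^3/\Ga$ has one cusp and $P\cong\BZ^2$ is a maximal peripheral
subgroup, which we take to fix $\infty$. In topological arguments we treat $M$
as a compact manifold with torus boundary. Finite covers of $M$ correspond to
finite $\Ga$-sets, and their cusps to $P$-orbits. So the cover with group
$H<\Ga$ is 1-cusped exactly when $PH=\Ga$.

\subsection{The spectral data}

The Eisenstein series of $M$ is
$E(w,s)=\sum_{\gamma\in P\backslash\Ga}y(\gamma w)^s$, where $y$ is the height in
the upper half-space. Its constant term is $y^s+\phi(s)y^{2-s}$, and $\phi$ is
the scattering function. Following \cite[Definition 2.1]{GR}, two 1-cusped
manifolds are \emph{isospectral} if they have the same infinite discrete spectrum
and their scattering functions have the same poles, with multiplicities in both
cases. The next lemma is essentially in \cite{GR} and \cite{Li}. We include a
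proof since we make no assumption on the commensurator.

\begin{lemma}
\label{lem.iso}
Sunada equivalent 1-cusped covers of $M$ of degree greater than $1$ are
isospectral. They have the same Eisenstein series and the same complex length
spectrum.
\end{lemma}

\begin{proof}
Let $H$ be the group of such a cover. The map
$(P\cap H)\backslash H\to P\backslash\Ga$ is a bijection, so the cover has the
same Eisenstein series as $M$. Functions on the cover are sections of the flat
unitary bundle on $M$ with fiber $\BC[\Ga/H]$, so the permutation character
determines the Laplacian up to unitary equivalence. It also determines the cycle
type of each element of $\Ga$ on $\Ga/H$, and hence the complex length spectrum.

Finally, consider the $L^2$ functions on the cover whose sum over each fiber of
the covering is zero. They form an infinite-dimensional space. As $P$ is
transitive on $\Ga/H$, they have mean zero on every horospherical torus, that is,
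they are cuspidal. The Laplacian has discrete spectrum on cuspidal functions
\cite[Chapter 6]{EGM}, so the discrete spectrum is infinite.
\end{proof}

\subsection{Isometries between covers}

We control isometries using horoball packings, in the spirit of \cite{GHH}. The
argument applies to arithmetic and non-arithmetic manifolds alike.

\begin{lemma}
\label{lem.isom}
There is a constant $k_M$ such that at most $k_M$ pairwise non-isomorphic
1-cusped covers of $M$ are isometric to any given manifold.
\end{lemma}

\begin{proof}
The maximal cusp neighborhood of $M$ lifts to a horoball packing of $\BH^3$. Its
symmetry group $\Sigma$ is discrete, since a symmetry close to the identity fixes
the centers of three given horoballs. Hence $k_M=[\Sigma:\Ga]$ is finite. If
$PH=\Ga$ then $H$ is transitive on the horoballs, so the maximal cusp
neighborhood of $\BH^3/H$ lifts to the same packing. An isometry between 1-cusped
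covers with groups $H$ and $H'$ therefore lifts to some $g\in\Sigma$ with
$H'=gHg^{-1}$. The $\Ga$-conjugacy class of $H'$ is determined by $H$ and the
coset $\Ga g$.
\end{proof}

\section{A Sunada construction from affine actions}
\label{sec.sunada}

A \emph{cusp class} of $M$ is an epimorphism $\tau:\Ga\to\BZ$ with
$\tau(P)\neq0$. Cusp classes exist by Poincar\'e duality. Given one, we write
$\tau(P)=r\BZ$ with $r\geq1$, and choose generators $\mu,\lambda$ of $P$ with
$\tau(\mu)=r$ and $\tau(\lambda)=0$. If $m$ is prime to $r$, the $m$-fold cyclic
cover defined by $\tau$ is 1-cusped, and its cusp class $\tau/m$ has the same
value of $r$.

\begin{definition}
We call $M$ \emph{expanding} if there are a cusp class $\tau$, a non-zero
algebraic number $\alpha$ that is not a root of unity, and an action of $\Ga$ on
$\BQ(\alpha)$ of the form
$$
g\cdot x=\alpha^{\tau(g)}x+u(g),\qquad u(\ker\tau)\neq0 .
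$$
\end{definition}

For example, a hyperbolic knot complement is expanding if its Alexander
polynomial has a zero that is not a root of unity. The figure-eight knot is such
a knot.

\begin{proposition}
\label{key}
If $M$ is expanding, there is $c>0$ such that for all large $n$ it has at least
$cn^{2/15}$ pairwise non-isomorphic, Sunada equivalent, 1-cusped covers of degree
at most $n$.
\end{proposition}

The proof starts from covers that are all isomorphic, and adds one further layer
which separates them without separating their characters. That layer is supplied
by duality.

\begin{lemma}
\label{lem.affine}
Let $\ell$ be a prime and $\chi:\Ga\to\BF_\ell^*$ a character that is trivial on
$P$. Then $\Ga$ has an affine action on $\BF_\ell$, with linear part $\chi$ or
$\chi^{-1}$, in which $P$ is transitive.
\end{lemma}

\begin{proof}
In the exact sequence
$H^1(M;\chi)\to H^1(\partial M;\BF_\ell)\to H^2(M,\partial M;\chi)$, the second
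map is dual to the restriction $H^1(M;\chi^{-1})\to H^1(\partial M;\BF_\ell)$.
So one of the two restriction maps is non-zero. A cocycle that is non-zero on $P$
defines the required action.
\end{proof}

We use two facts from number theory. First, if $\alpha\neq0$ is algebraic and not
a root of unity, there is a set of primes of $\BQ(\alpha)$ of positive density
modulo which the order of $\alpha$ is prime to a given integer \cite{Pe}. Second,
the least prime congruent to $1$ modulo $q$ is $O(q^{11/2})$; this is
Heath-Brown's form of Linnik's theorem \cite{HB}.

\begin{proof}[Proof of Proposition \ref{key}]
The element $\mu$ has a unique fixed point in $\BQ(\alpha)$, which is fixed by
$P$. After an affine change of coordinate, $u(P)=0$ and $u(g_0)=1$ for some
$g_0\in\ker\tau$. By the first fact above, there are a prime $p\nmid 2r$ and an
embedding $\BQ(\alpha)\subset\BQ_p$ such that $\alpha\in\BZ_p^*$,
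$u(\Ga)\subset\BZ_p$, and the order of $\alpha$ modulo $p$ is prime to $r$.

Let $q$ be a power of $p$, let $B$ be the subgroup of $(\BZ/q)^*$ generated by
$\alpha$, and put $m=|B|$. Then $m$ is prime to $r$. Since $\alpha$ has infinite
order, $c_0q\leq m<q$ with $c_0>0$ independent of $q$. The normal subgroup
$L=\tau^{-1}(m\BZ)$ defines a 1-cusped cover. Both $z=\tau/m$ and $u$ reduce to
homomorphisms $L\to\BZ/q$, and for $g\in L$ and $\gamma\in\Ga$ we have
\begin{equation}
\label{eq.conj}
z(\gamma g\gamma^{-1})=z(g),\qquad
u(\gamma g\gamma^{-1})=\alpha^{\tau(\gamma)}u(g).
\end{equation}

For $s\in B$, let $Y_s$ be the set $\BZ/q$ on which $g\in L$ acts as translation
by $z(g)+su(g)$. Choose a prime $\ell\equiv1\bmod q$ with $\ell=O(q^{11/2})$. By
Lemma \ref{lem.affine} applied to $L$, there is an affine action of $L$ on
$Z=\BF_\ell$ in which $P\cap L$ is transitive and the linear part is $\omega^u$,
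for some $\omega\in\BF_\ell^*$ of order $q$. Define
$$
X_s=\Ga\times_L(Y_s\times Z).
$$
Since $p\nmid r$, the group $P\cap L$ is transitive on $Y_s$. Since $q$ and
$\ell$ are coprime, it is transitive on $Y_s\times Z$. So $P$ is transitive on
$X_s$, and $X_s$ defines a 1-cusped cover of degree $mq\ell=O(q^{15/2})$.

\smallskip
\noindent\emph{The covers are Sunada equivalent.}
An element outside $L$ has no fixed point in $X_s$. An element $g\in L$ has
$$
\sum_{\gamma\in\Ga/L}\fix_{Y_s}(\gamma g\gamma^{-1})\,
\fix_Z(\gamma g\gamma^{-1})
$$
fixed points. If $u(g)=0$ in $\BZ/q$, then by \eqref{eq.conj} no term depends on
$s$. If $u(g)\neq0$, every conjugate of $g$ acts on $Z$ with non-trivial linear
part, and so has exactly one fixed point there. The sum is then
$q\cdot|\{b\in B: z(g)+sb\,u(g)=0\}|$, which again does not depend on $s\in B$.

\smallskip
\noindent\emph{The covers are pairwise non-isomorphic.}
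By \eqref{eq.conj}, the $L$-orbits of $X_s$ are the sets $Y_{sb}\times Z_b$ for
$b\in B$, where $Z_b$ is an affine action with linear part $\omega^{bu}$. If
$X_{s'}\cong X_s$, then $Y_{s'}\times Z\cong Y_{sb}\times Z_b$ for some $b$. The
two factors can be recovered as the orbit spaces of the groups of $q$th powers
and of $\ell$th powers in $P\cap L$. Hence $Y_{s'}\cong Y_{sb}$ and $Z\cong Z_b$.
The latter isomorphism normalizes the translations, so it is affine and preserves
linear parts. Evaluating at $g_0$ gives $b=1$. The isomorphism $Y_{s'}\cong Y_s$
commutes with all translations, so it is a translation. Evaluating at $g_0$ gives
$s'=s$.

\smallskip
We thus have at least $c_0q$ covers of degree at most $c_1q^{15/2}$, for some
constant $c_1$. Take $q$ to be the largest power of $p$ with $c_1q^{15/2}\leq n$.
\end{proof}

\section{1-cusped covers with free quotients}
\label{sec.free}

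A cusp class is \emph{fibered} if it is induced by a fibration $M\to S^1$. In
this section we prove the following.

\begin{theorem}
\label{free}
Suppose that $M$ is not fibered, or that $b_1(M)\geq2$. Then $M$ has a 1-cusped
cover $M'$ with an epimorphism from $\pi_1(M')$ to a non-abelian free group,
through which some cusp class of $M'$ factors. In particular $M'$ is expanding.
\end{theorem}

For the last assertion, choose a basis of the free group on which the cusp class
takes the values $1,0,\dots,0$. Let the first element act by $x\mapsto2x$ and the
others by $x\mapsto x+1$.

\subsection{A surface and a Dehn filling}

The hypothesis provides a cusp class that is not fibered. Indeed, if
$b_1(M)\geq2$, the vertices of the Thurston norm ball are rational, span
$H^1(M;\BR)$, and lie in no fibered cone \cite{Th}; one of them is non-zero on
$P$.

Represent this class by an incompressible surface with coherently oriented
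boundary, and let $S$ be a component with non-empty boundary. The class $\tau$
dual to $S$ is again a cusp class, and $S$ has $r$ boundary curves. If $\tau$
were fibered then $S$ would be a fiber, and the original class, which vanishes on
$\pi_1(S)$, would be $\pm\tau$. So $\tau$ is not fibered. Place the base point on
a boundary curve $c$ of $S$; this curve represents $\lambda$.

Fix a large \emph{odd} integer $e$. By Thurston's Dehn filling theorem,
$G=\Ga/\la\!\la\lambda^e\ra\!\ra$ is the fundamental group of a closed hyperbolic
orbifold whose singular set is the core of the filling. The stabilizer in $G$ of
the axis of $\mu$ in $\BH^3$ is $\la\mu,\lambda\ra\cong\BZ\times\BZ/e$. (We keep
the names of elements when passing to quotients.) The class $\tau$ descends to
$G$. Let $H$ be the image of $\pi_1(S)$ in $G$.

The subgroup $H$ is quasiconvex. Otherwise it is a virtual fiber group, by
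tameness and the covering theorem \cite{AgT,CG,Ca}. Then $\ker(\tau:G\to\BZ)$ is
virtually a closed surface group, and $\tau$ is induced by a fibration of the
orbifold. (This is the orbifold form of Stallings' theorem. The kernel is a
2-orbifold group by Nielsen realization, the monodromy is induced by a
homeomorphism, and its mapping torus is our orbifold by geometrization and Mostow
rigidity.) Removing the singular set shows that $\tau$ is fibered on $M$, a
contradiction.

The surface $S$ splits $G$ as an HNN extension over $H$. As $G$ is one-ended, $H$
is infinite. The edges of the Bass--Serre tree are the cosets $gH$, and we call
$\tau(g)$ the \emph{level} of $gH$. A lift of $\partial M$ crosses a line of
edges $g_nH$, $n\in\BZ$, where
$$
g_0=1,\qquad \tau(g_n)=n,\qquad g_{n+r}=\mu g_n .
$$

\begin{lemma}
\label{lem.tree}
There is an integer $j\geq1$ with the following property:
\begin{equation}
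\label{eq.one}
h,h'\in H,\quad 0\leq i<r,\quad hg_i^{-1}\mu^jg_i=\mu^jh'
\quad\Longrightarrow\quad i=0\ \text{ and }\ h\in\la\lambda\ra .
\end{equation}
\end{lemma}

\begin{proof}
The group $E_j=H\cap\mu^jH\mu^{-j}$ is the pointwise stabilizer of the segment
from $H$ to $\mu^jH$. These groups decrease with $j$. They are eventually finite,
because quasiconvex subgroups have finite height \cite{GMRS}. So they are
eventually equal to a finite group $E$, and $\mu$ normalizes $E$ since
$E_{j+1}\subset\mu E_j\mu^{-1}$. A power of $\mu$ centralizes $E$, so $E$
preserves the axis of $\mu$ in $\BH^3$. Hence $E=\la\lambda\ra$.

Choose $j$ with $E_{j-1}=E$, and suppose that $h,h',i$ are as in \eqref{eq.one}.
The element $x=hg_i^{-1}$ takes $g_{i+n}H$ to $g_nH$ for $n=0$ and $n=jr$, and so
for all $n$ in between. Therefore
$\mu^{-1}x\mu x^{-1}\in E_{j-1}=\la\lambda\ra$. Thus $x$ preserves the axis of
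$\mu$ in $\BH^3$, and $x\in\la\mu,\lambda\ra$. Since $\tau(x)=-i$, we get $i=0$
and $h=x\in\la\lambda\ra$.
\end{proof}

\subsection{A finite quotient}

We recall some results on group-theoretic Dehn filling. Let $G$ be any virtually
special hyperbolic group and $H$ an infinite quasiconvex subgroup. Then $H$
determines a finite almost malnormal collection of quasiconvex subgroups of $G$,
relative to which $H$ is fully quasiconvex \cite[Appendix]{Ag}. Let $G\to\bar G$
be the quotient by the normal closure of finite index normal subgroups of the
members of this collection. By residual finiteness, deep enough subgroups give
arbitrarily long $H$-fillings. So for deep enough subgroups the following hold,
where bars denote images.
\begin{enumerate}
\item[(i)] $\bar G$ is hyperbolic, a prescribed finite subset of $G$ injects into
$\bar G$, and $\bar H$ is quasiconvex of smaller height than $H$
\cite[Appendix]{Ag}.
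\item[(ii)] $\bar G$ is virtually special. This is Wise's malnormal special
quotient theorem \cite{Wi,AGM}.
\item[(iii)] For prescribed $p_1,p_2\in G$ and $T\subset H$ with
$1\notin p_1(H\setminus T)p_2H$, we have
$1\notin\bar p_1(\bar H\setminus\bar T)\bar p_2\bar H$ \cite[Theorem 6.4]{GM}.
\end{enumerate}

We return to our $G$ and $H$, and fix $j$ as in Lemma \ref{lem.tree}.

\begin{lemma}
\label{lem.finite}
There is a finite quotient $Q$ of $G$ in which the image $\bar H$ of $H$
satisfies \eqref{eq.one} and $\bar H\neq\la\lambda\ra$. In particular
$\bar H\cap\mu^j\bar H\mu^{-j}=\la\lambda\ra$ in $Q$.
\end{lemma}

\begin{proof}
The group $G$ is virtually special \cite{Ag}. Property \eqref{eq.one} consists of
$r$ conditions of the form (iii), with $p_1=\mu^{-j}$ and
$p_2=g_i^{-1}\mu^jg_i$, where $T=\la\lambda\ra$ if $i=0$ and $T=\emptyset$
otherwise. So it survives a deep filling, and by (i) so does the condition
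$H\neq\la\lambda\ra$. By (i) and (ii) we can repeat until the image of $H$ has
height zero, that is, until it is finite. Our conditions then say that finitely
many elements of a residually finite group are non-trivial, and so they hold in
a finite quotient.
\end{proof}

\subsection{A cover with an odd number of cusps}

In a finite cover of $M$, call a component of the preimage of $S$ a
\emph{standard surface} if it is isomorphic, as a cover of $S$, to the regular
cover given by $\pi_1(S)\to\bar H$.

\begin{lemma}
\label{lem.odd}
There is a finite, possibly disconnected, cover $N$ of $M$ with an odd number of
boundary tori, each of which contains a lift of $c$ lying on a standard surface.
\end{lemma}

\begin{proof}
In the HNN splitting of $\Ga$ along $S$, replace the vertex and edge groups by
their images in $Q$. This gives a group $\Ga_0$ and epimorphisms
$\Ga\to\Ga_0\to Q$. The kernel $F_0$ of $\Ga_0\to Q$ is free of finite rank.

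In the Bass--Serre tree of $\Ga_0$, the edges $\bar H$, $\mu^j\bar H$ and
$\mu^{2j}\bar H$ lie in this order on a geodesic. By Lemma \ref{lem.finite}, the
stabilizer of the middle edge meets each of the other two stabilizers in a group
of odd order. So if $a\in\bar H$ and $b\in\mu^{2j}\bar H\mu^{-2j}$ are
involutions, their fixed subtrees are disjoint and $ab$ has infinite order. Free
groups are residually finite $3$-groups, so $F_0$ has a characteristic subgroup
$F_1$ of $3$-power index containing none of the finitely many elements
$(ab)^{|Q|}$. In the finite group $Q'=\Ga_0/F_1$, each product $ab$ has order
divisible by $3$. Thus no $2$-subgroup of $Q'$ meets both $\bar H$ and
$\mu^{2j}\bar H\mu^{-2j}$ non-trivially.

Let $D$ be a Sylow $2$-subgroup of $Q'$, and let $N$ be the cover given by
$X=Q'/D\times Q'/D$. The stabilizer in $Q'$ of any $x\in X$ is a $2$-group, so
either $x$ or $\mu^{-2j}x$ has trivial stabilizer in $\bar H$. Hence every
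boundary torus contains a lift of $c$ lying on a standard surface.

The set $X$ has odd cardinality. The element $\mu$ acts on it as a product of two
conjugate permutations, hence as an even permutation, and so has an odd number of
cycles. These cycles are permuted by $\la\lambda\ra$, which has odd order.
Therefore the number of $P$-orbits is odd.
\end{proof}

\subsection{Merging the cusps}

\begin{proof}[Proof of Theorem \ref{free}]
Consider the regular, possibly disconnected, cover of $M$ defined by
$\Ga\to Q\times\BZ$, where the second coordinate is $\tau$. Let $W$ be its
portion between the lifts of $S$ at levels $0$ and $jr$. The bottom and the top
of $W$ each consist of $d=[Q:\bar H]$ standard surfaces. The rest of $\partial W$
consists of annuli running from bottom to top.

We claim that exactly one annulus joins the bottom surface $\bar H$ to the top
surface $\mu^j\bar H$. The annuli correspond to the cosets $xP$ in
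$Q\times\BZ$, and we may take $x$ to have level $-i$ with $0\leq i<r$. The
annulus $xP$ runs from $xg_i\bar H$ to $x\mu^jg_i\bar H$. If these are the two
given surfaces, then $x\in\la\lambda\ra$ by Lemma \ref{lem.finite}. This proves
the claim. Both ends of this annulus are lifts of $c$.

Take $N$ from Lemma \ref{lem.odd}, and add to it a positive even number of copies
of the regular $Q$-cover of $M$, so that it has at least $d+2$ standard surfaces.
The conclusions of Lemma \ref{lem.odd} still hold. Let $Y$ be the set of boundary
curves of the standard surfaces of $N$, and let $Y_0\subset Y$ consist of the
lifts of $c$. Let $\sigma$ be the permutation of $Y$ that takes each curve to the
next one on its boundary torus, in the positive direction. Then $\sigma$ has an
odd number of cycles, and each of them meets $Y_0$.

Cut $N$ along all of its standard surfaces. We consider two ways of connecting
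the negative sides to the positive sides again.
\begin{enumerate}
\item[(a)] Match them in any order, using any isomorphisms of covers of $S$.
\item[(b)] Insert a copy of $W$ between the negative and the positive sides of
$d$ chosen surfaces, and reglue the other surfaces as before. We fix one way of
doing this.
\end{enumerate}
Each operation gives a cover of $M$, and induces a permutation of $Y$ that
preserves $Y_0$. Write $\gamma$ for the permutation induced by (b), and
$\mathcal W$ for the group generated by all these permutations. The operations
can be stacked one after another. Since $\mathcal W$ is finite, every
$w\in\mathcal W$ is induced by such a stack. The result is a finite cover $N_w$
of $M$. Every annulus of $W$ runs from bottom to top, so the boundary tori of
$N_w$ correspond to the cycles of $\sigma w$.

We show that $\mathcal W$ contains the alternating group on $Y_0$, acting
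trivially on $Y\setminus Y_0$. By the claim, two of the $d$ chosen surfaces,
$\Sigma$ and $\Sigma'$ (possibly equal), satisfy
$\gamma(\partial\Sigma)\cap\partial\Sigma'=\{y\}$ with $y\in Y_0$. Take distinct
standard surfaces $\Sigma_1,\Sigma_2$ that are not among the chosen ones. Let $v$
and $v'$ be involutions of type (a) that exchange $\Sigma'$ with $\Sigma_1$, and
$\Sigma$ with $\Sigma_2$, and fix everything else. The supports of $v$ and
$\gamma v'\gamma^{-1}$ are
$$
\partial\Sigma'\cup\partial\Sigma_1\qquad\text{and}\qquad
\gamma(\partial\Sigma)\cup\partial\Sigma_2 .
$$
They meet only in $y$. So the commutator of these two permutations is a
$3$-cycle, and it moves three curves of $Y_0$ lying on $\Sigma'$, $\Sigma_1$ and
$\Sigma_2$. Standard surfaces are regular covers of $S$. Hence, conjugating by
operations of type (a), we obtain every $3$-cycle of curves of $Y_0$ that lie on
three different surfaces. These $3$-cycles generate the alternating group on
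$Y_0$.

Now pick one curve of $Y_0$ from each cycle of $\sigma$, and let $w$ permute the
picked curves cyclically. There is an odd number of them, so $w$ is even and lies
in $\mathcal W$. The permutation $\sigma w$ is a single cycle. Hence $M'=N_w$ has
just one boundary torus; in particular it is connected.

Let $\mathcal G$ be the oriented graph dual to the preimage of $S$ in $M'$. The
map $\pi_1(M')\to\pi_1(\mathcal G)$ is onto, and the restriction of $\tau$, which
is a multiple of a cusp class of $M'$, factors through it. Every vertex of
$\mathcal G$ has an outgoing edge. A vertex coming from the regular $Q$-cover has
$[\bar A:\bar H]$ outgoing edges, where $\bar A$ is the image of
$\pi_1(M\setminus S)$ in $Q$. If this index were $1$, then $\bar H$ would be
normal in $Q$, contrary to Lemma \ref{lem.finite}. So $\mathcal G$ has more edges
than vertices, and $\pi_1(\mathcal G)$ is non-abelian.
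\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec.proof}

It remains to deal with fibered manifolds.

\begin{proposition}
\label{expanding}
Every 1-cusped hyperbolic 3-manifold has an expanding 1-cusped cover.
\end{proposition}

\begin{proof}
Suppose that $M$ has none. By Theorem \ref{free}, every 1-cusped cover of $M$ is
fibered and has $b_1=1$. Consider such a cover, with cusp class $\tau$ and fiber
$F$, so that $F$ has $r$ boundary curves. Let $t$ be an element with $\tau(t)=1$,
and let $\Delta$ be the characteristic polynomial of the monodromy on $H_1(F)$. A
zero $\alpha$ of $\Delta$ gives a non-zero homomorphism
$u:\pi_1(F)\to\BQ(\alpha)$ with $u(tgt^{-1})=\alpha u(g)$, and hence an affine
action with linear part $\alpha^\tau$. So all zeros of $\Delta$ are roots of
unity. None has order $m$ prime to $r$, for otherwise the $m$-fold cyclic cover
would be 1-cusped with $b_1\geq2$. A prime $\ell$ divides the cyclotomic value
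$\Phi_m(1)$ only if $m$ is a power of $\ell$. Thus in every 1-cusped cover of $M$,
\begin{equation}
\label{eq.star}
\text{if $\ell\nmid r$, then $1$ is not an eigenvalue of $t$ on
$H^1(F;\BF_\ell)$.}
\end{equation}
We construct a cover that violates \eqref{eq.star}.

After replacing $M$ by a cyclic cover of degree prime to $r$, we may assume that
the orders of the zeros of $\Delta$ involve only primes dividing $r$. As
$H_1(F)\neq0$ and $\Delta(1)\neq0$, we have $r\geq2$. By duality, the group
$\Lambda=H_1(M)/P$ is finite of order $|\Delta(1)|$. We claim that
$|\Lambda|\geq3$. This is clear if $r\geq3$, since $\Lambda$ maps onto $\BZ/r$. If
$r=2$, then $F$ has positive genus, so $\Delta$ is the product of $\Phi_2$ and at
least one further factor $\Phi_{2^i}$ with $i\geq1$. Then $|\Lambda|\geq4$.

Choose a large prime $\ell\equiv1\bmod|\Lambda|$, and two non-trivial characters
$\chi_1,\chi_2:\Lambda\to\BF_\ell^*$, possibly equal, that generate a group of
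order at least $3$. The fundamental group of any 1-cusped cover maps onto
$\Lambda$, so non-trivial characters of $\Lambda$ remain non-trivial there.

For a finite $\BF_\ell\Ga$-module $V$, let $h^i$ be the algebraic multiplicity of
the eigenvalue $1$ of $t$ on $H^i(F;V)$, and put $\nu_M(V)=h^1-h^0$. Since
$H^2(F;V)=0$, the function $\nu_M$ is additive in short exact sequences. For the
trivial character, $\nu_M(1)\geq-1$.

Let $\chi$ be a non-trivial character of $\Lambda$, and consider the exact
sequence
$$
H^1(F;\chi)\longrightarrow H^1(\partial F;\chi)\longrightarrow
H^2(F,\partial F;\chi).
$$
The last term is dual to $H^0(F;\chi^{-1})$, on which $1$ is not an eigenvalue of
$t$. As $\chi$ is trivial on $P$, the middle term contains a $t$-invariant class
that is non-zero on $\lambda$. So the generalized $1$-eigenspace of $H^1(F;\chi)$
contains a class that is non-zero on $\lambda$. In particular $\nu_M(\chi)\geq1$.

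This class becomes invariant in a cyclic cover of $\ell$-power degree, and passing
to that cover changes neither $r$ nor $\nu$. The class then extends over the
cover, and defines an affine action on $\BF_\ell$ with linear part $\chi$ in
which $\la\lambda\ra$ is transitive. Let $M_\chi$ be the corresponding
$\ell$-fold cover. Because $\la\lambda\ra$ is transitive, $M_\chi$ is 1-cusped,
its fiber is the full preimage of $F$, and it has the same value of $r$.
Filtering the functions on $\BF_\ell$ by their degree as polynomials, we see that
the permutation module has composition factors $\chi^{-a}$ for $0\leq a<\ell$. By
Shapiro's lemma,
$$
\nu_{M_\chi}(\psi)=\sum_{a=0}^{\ell-1}\nu_M(\psi\chi^{-a})
$$
for every character $\psi$ of $\Lambda$.

Apply this construction with $\chi_1$, and then to the resulting manifold with
$\chi_2$. We obtain a 1-cusped cover $M''$, with the same value of $r$, such that
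$$
\nu_{M''}(1)=\sum_{a,b=0}^{\ell-1}\nu_M(\chi_1^{-a}\chi_2^{-b}).
$$
At most $(\ell-1)^2/3+2\ell$ of the $\ell^2$ characters in this sum are trivial,
which is fewer than half for large $\ell$. So the sum is positive. This
contradicts \eqref{eq.star} for $M''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M'$ be an expanding 1-cusped cover of $M$, of degree $d$. By Proposition
\ref{key} and Lemma \ref{lem.isom}, there is $c'>0$ such that for large $n$ the
manifold $M'$ has at least $c'n^{2/15}$ pairwise non-isometric, Sunada
equivalent, 1-cusped covers of degree at most $n/d$. By induction of characters
they are also Sunada equivalent as covers of $M$. They are isospectral by Lemma
\ref{lem.iso}. Finally, $c'n^{2/15}\geq n^{1/8}$ for large $n$.
\end{proof}

\section{An example: linear growth}
\label{sec.linear}

In this section we prove Theorem \ref{linear}. As in \cite{BGG}, the almost
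conjugate subgroups come from graphs of linear maps. Here they must also have a
common complement that is a quotient of $\BZ^2$.

\subsection{The finite groups}

For $k\geq2$ put $E=\BF_{5^k}$, $Z=\BF_5^2$, $B=E^*$ and $U=\BF_5^*$. Let $B$ act
on $E$ by multiplication and trivially on $Z$, and let $U$ act on both by
scalars. Define
$$
G_k=(E\oplus Z)\rtimes(B\times U),\qquad
H_\theta=\{(x,\theta x):x\in E\}\rtimes U,
$$
where $\theta:E\to Z$ is a surjective $\BF_5$-linear map. The abelian subgroup
$Z\times B$ acts simply transitively on $G_k/H_\theta$, which has $25(5^k-1)$
elements.

An element of $H_\theta$ with non-trivial $U$-coordinate is conjugate to that
coordinate. An element $(x,\theta x)$ with $x\neq0$ is conjugate under $B$ to
$(1,\theta x)$, and the number of $x\neq0$ with a given value of $\theta x$ does
not depend on $\theta$. So all the $H_\theta$ meet each conjugacy class of $G_k$
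in the same number of elements, and they have the same permutation character.

There are $(5^k-1)(5^k-5)$ choices of $\theta$. The conjugates of the graph of
$\theta$ are the graphs of the maps $x\mapsto\theta(bx)$ with $b\in B$. Hence the
$H_\theta$ fall into at least $5^k-5$ conjugacy classes.

\subsection{The manifold}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $z_1,z_2$ be a basis of $Z$. Map the fundamental group of a torus to
$G_0=(Z\rtimes U)\times\BZ$ by sending its generators to $(z_1,1)$ and $(z_2,0)$.
The image of the fundamental class comes from
$H_2(Z\times\BZ)=\bigwedge^2Z\oplus Z$. Conjugation by $2\in U$ multiplies these
two $\BF_5$-vector spaces by $4$ and by $2$, and acts trivially on $H_2(G_0)$. So
the image of the fundamental class is zero. Oriented bordism agrees with homology
in dimension $2$. Hence the torus bounds a compact connected oriented 3-manifold
$M_0$ such that the homomorphism extends to $\pi_1(M_0)\to G_0$.

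Let $M_1$ be the connected sum of $M_0$ with two copies of $S^1\times S^2$. We
make it hyperbolic by a standard device (compare \cite{BW}). By a theorem of
Myers \cite{My}, $M_1$ contains a null-homotopic knot with hyperbolic exterior.
The fundamental group of the exterior maps onto $\pi_1(M_1)$, killing the
peripheral subgroup of the knot. So a long surgery on the knot gives a 1-cusped
hyperbolic manifold $M=\BH^3/\Ga$ and an epimorphism
$\Ga\to\pi_1(M_0)*\BZ*\BZ$ that is the identity on the group of the boundary
torus.

Map $G_0$ to $G_k$ by the identity on $Z\rtimes U$, sending $1\in\BZ$ to a
generator of $B$. Send the two free generators to a generator of $U$ and to a
non-zero element of $E$. As $|B|$ is prime to $5$, the resulting homomorphism
$\Ga\to G_k$ maps $P$ onto $Z\times B$, and so it is surjective. The subgroups
$H_\theta$ therefore give at least $5^k-5$ pairwise non-isomorphic, Sunada
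equivalent, 1-cusped covers of $M$ of degree $25(5^k-1)$. Take the largest $k$
for which this degree is at most $n$, and apply Lemmas \ref{lem.iso} and
\ref{lem.isom}.
\end{proof}

\section{An upper bound for Sunada's method}
\label{sec.upper}

Theorem \ref{upper} is a statement about finite groups. In this section $G$ is a
finite group, $P$ is an abelian subgroup, and $\xi_1,\xi_2$ are characters of $P$
whose kernels intersect trivially. We use the following theorem of Pyber (see
\cite{Lu}, and also \cite{LPS}), which depends on the classification of finite
simple groups: \emph{there is an absolute constant $b$ such that a finite group
has at most $m^b$ core-free maximal subgroups of index $m$.}

\subsection{The type of a complement}

A \emph{complement} to $P$ is a subgroup $H$ with $G=PH$ and $P\cap H=1$. The
module $\BC[G/H]$ restricts to the regular representation of $P$. So it is
multiplicity free, and it has a unique irreducible submodule $V_i$ in which
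$\xi_i$ occurs. We call the pair of isomorphism classes $(V_1,V_2)$ the
\emph{type} of $H$. We record two facts.

\begin{enumerate}
\item[(F1)] The space $V_i^H$ is a line, spanned by the projection $v_i$ of the
coset $H$, and $Pv_i$ spans $V_i$. An element of $P$ that fixes $v_i$ therefore
lies in $\ker\xi_i$. Hence $H$ is the stabilizer of $(v_1,v_2)$.
\item[(F2)] Let $A\leq P$ and $K\leq G$ satisfy $K=A(H\cap K)$. Then $H\cap K$ is
a complement to $A$ in $K$; we define its type $(W_1,W_2)$ using the characters
$\xi_i|_A$. Restricting functions from $G/H$ to $K/(H\cap K)$ shows that $W_i$ is
a constituent of $V_i|_K$. Since $\xi_i|_A$ occurs at most $[P:A]$ times in $V_i$,
there are at most $[P:A]^2$ possibilities for $(W_1,W_2)$ once $K$, $A$ and
$(V_1,V_2)$ are given.
\end{enumerate}

Fix a type $(V_1,V_2)$ and put $D=\dim V_1\dim V_2$.

\begin{lemma}
\label{lem.ext}
Let $N$ be a normal subgroup of $G$ that contains a subgroup $A$ of $P$, and let
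$J$ be a complement to $A$ in $N$, of type $(U_1,U_2)$. Suppose that $V_1|_A$ and
$V_2|_A$ are multiplicity free. Then the complements $H$ of type $(V_1,V_2)$ with
$H\cap N=J$ lie in at most $R^2$ conjugacy classes, where
$R=D/(\dim U_1\dim U_2)$.
\end{lemma}

\begin{proof}
Let $H$ be such a complement. By (F1), every such complement contains the kernel
of $G$ on $V_1\oplus V_2$, so we may assume that this kernel is trivial. Then $G$
acts faithfully on $G/H$, and the regular abelian subgroup $P$ is its own
centralizer.

By Clifford's theorem and (F2), $V_i|_N$ is a direct sum of pairwise
non-isomorphic conjugates of $U_i$, which we call the \emph{summands}. Each
summand is spanned by eigenlines of $A$, and so is invariant under $P$. By (F1),
the projection of $v_i$ to a summand $U$ is a $J$-fixed vector whose $P$-orbit
spans $U$. This vector spans $U^J$, because $\BC[N/J]$ is multiplicity free.

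Let $G_0$ be the stabilizer of the two summands $U_1$ and $U_2$. It contains $P$
and has index at most $R$. As in (F1), $H_0=H\cap G_0$ is the pointwise stabilizer
in $G_0$ of $U_1^J\oplus U_2^J$. So $H_0$ does not depend on $H$, and
$[H:H_0]\leq R$.

Let $Z$ be the normalizer of $J$ in $P$. An element of $Z$ preserves each line
$U^J$ and commutes with $P$, so it acts as a scalar on each summand. Conversely,
an element of $G$ that acts as a scalar on each summand centralizes $P$ and $N$,
and so lies in $Z$. Thus $Z$ is normal in $G$, and the normalizer of $J$ in $G$ is
$Z\rtimes H$. Every complement that we are counting is a complement to $Z$ in this
group, and contains $H_0$. The number of conjugacy classes is therefore at most
the order of
$$
\ker\bigl(H^1(H;Z)\to H^1(H_0;Z)\bigr).
$$

For a prime $p$, the $p$-part of this kernel embeds in the corresponding kernel
for Sylow $p$-subgroups $H_{0,p}\leq H_p$ of $H_0$ and $H$. Join these by a chain
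of subgroups, each normal of index $p$ in the next. By inflation and restriction,
the kernel at each step is $H^1(\BZ/p;Z')$ for some $Z'\leq Z$. This is a
subquotient of the $2$-generated group $Z$ and is killed by $p$, so it has order
at most $p^2$. Hence the whole kernel has order at most $[H:H_0]^2\leq R^2$.
\end{proof}

\subsection{Counting complements}

\begin{proposition}
\label{count}
Put $a=b+9$. The complements of type $(V_1,V_2)$ lie in at most $|P|^aD^3$
conjugacy classes.
\end{proposition}

\begin{proof}
We use induction on $|P|$, the case $P=1$ being trivial. Given a complement $H$,
choose a maximal subgroup $L$ of $G$ containing it, and put $A=P\cap L$ and
$m=[P:A]=[G:L]$. Let $N$ be the normal closure of $A$ in $G$. Since $G=LP$ and $P$
centralizes $A$, we have $N\leq L$. So $J=H\cap N$ is a complement to $A$ in $N$.

For each $m\geq2$ there are at most $m^2$ choices of $A$, as $P$ is a quotient of
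$\BZ^2$. Fix $A$, and hence $N$. By (F2) there are at most $m^2$ choices for the
type $(U_1,U_2)$ of $J$. By Clifford's theorem they all have the same value of
$D'=\dim U_1\dim U_2$; put $R=D/D'$. By induction there are at most
$m^2|A|^aD'^3$ choices of $J$ up to conjugacy in $N$. Conjugating $H$ by an
element of $N$ does not change $L$, so we may also fix $J$. We claim that the
remaining complements lie in at most $m^{b+3}R^3$ conjugacy classes.

If both $V_i|_A$ are multiplicity free, the claim follows from Lemma
\ref{lem.ext}. Suppose then that $V_1$, say, contains distinct characters
$\eta,\eta'$ of $P$ that agree on $A$. Identify $G/H$ with $P$, so that $L/H$ is
identified with $A$. Multiplication by the indicator function of $A$, followed by
orthogonal projection to $V_1$, is an endomorphism of $V_1$ that commutes with
$L$. It is not a scalar, since its matrix coefficient between $\eta$ and $\eta'$
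is non-zero. Hence the $G$-module $\End_N(V_1)$ has a non-trivial irreducible
constituent with a non-zero $L$-fixed vector. As $L$ is maximal, the kernel of
this constituent is the core of $L$.

The module $V_1|_N$ has length at most $R$, and its constituents have
multiplicity at most $m$. So $\dim\End_N(V_1)\leq mR$. There are thus at most $mR$
possible cores, and by Pyber's theorem at most $m^{b+1}R$ possible subgroups $L$.
Given $L$, the group $H$ is a complement to $A$ in $L$, and by (F2) it has at most
$m^2$ possible types. For each of them, Lemma \ref{lem.ext} applies with $(L,A)$
in place of $(G,P)$ and gives at most $R^2$ conjugacy classes. This proves the
claim.

Summing over $m$, the number of conjugacy classes is at most
$$
\sum_{m\geq2}m^2\cdot m^2\Bigl(\frac{|P|}{m}\Bigr)^aD'^3\cdot m^{b+3}R^3
=|P|^aD^3\sum_{m\geq2}m^{-2}\leq|P|^aD^3. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
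The permutation representations of Sunada equivalent covers have the same kernel.
Let $G$ be the quotient of $\Ga$ by it. The image of the peripheral subgroup is a
transitive abelian permutation group, so it is regular, of order $n$. It is
generated by two elements, so it has characters $\xi_1,\xi_2$ as above. The point
stabilizers of our covers are pairwise non-conjugate complements of a single type,
and $D\leq n^2$. By Proposition \ref{count} we may take $C=b+15$.
\end{proof}

\section{Final comments}

Let $s_M(n)$ be the largest size of a set of pairwise non-isometric, Sunada
equivalent, 1-cusped covers of $M$ of degree at most $n$. We have shown that
$$
n^{1/8}\leq s_M(n)\leq n^C
$$
for every $M$ and all large $n$, and that $C$ cannot be taken smaller than $1$. We
have not determined the exact exponent. In particular, we do not know whether
$s_M(n)\leq n^{1+o(1)}$ always holds, nor whether linear growth occurs for every
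$M$. Note also that Theorem \ref{upper} concerns Sunada equivalent covers of a
manifold. It does not exclude larger isospectral sets of a different origin.

Theorem \ref{free} leaves open the case of fibered manifolds with $b_1=1$. It
would be interesting to know whether the figure-eight knot complement has a
1-cusped cover whose fundamental group maps onto a non-abelian free group.

\begin{thebibliography}{99}

\bibitem{AgT}
I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{Ag}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol,
D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AGM}
I.~Agol, D.~Groves and J.~F. Manning, \emph{An alternate proof of Wise's
malnormal special quotient theorem}, Forum Math. Pi 4 (2016), e1.

\bibitem{BW}
M.~Boileau and S.~Wang, \emph{Non-zero degree maps and surface bundles over
$S^1$}, J. Differential Geom. 43 (1996), 789--806.

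\bibitem{BGG}
R.~Brooks, R.~Gornet and W.~H. Gustafson, \emph{Mutually isospectral Riemann
surfaces}, Adv. Math. 138 (1998), 306--322.

\bibitem{CG}
D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic
3-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem{Ca}
R.~D. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its
applications}, Topology 35 (1996), 751--778.

\bibitem{EGM}
J.~Elstrodt, F.~Grunewald and J.~Mennicke, \emph{Groups acting on hyperbolic
space}, Springer, Berlin, 1998.

\bibitem{GR}
S.~Garoufalidis and A.~W. Reid, \emph{Constructing 1-cusped isospectral
non-isometric hyperbolic 3-manifolds}, arXiv:1509.05309.

\bibitem{GMRS}
R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups}, Trans.
Amer. Math. Soc. 350 (1998), 321--329.

\bibitem{GHH}
O.~Goodman, D.~Heard and C.~Hodgson, \emph{Commensurators of cusped hyperbolic
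manifolds}, Experiment. Math. 17 (2008), 283--306.

\bibitem{GM}
D.~Groves and J.~F. Manning, \emph{Hyperbolic groups acting improperly}, Geom.
Topol. 27 (2023); numbering as in arXiv:1808.02325.

\bibitem{HB}
D.~R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the
least prime in an arithmetic progression}, Proc. London Math. Soc. 64 (1992),
265--338.

\bibitem{Kac}
M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966),
1--23.

\bibitem{LPS}
M.~W. Liebeck, L.~Pyber and A.~Shalev, \emph{On a conjecture of G.~E. Wall},
J. Algebra 317 (2007), 184--197.

\bibitem{Li}
B.~Linowitz, \emph{Constructing multicusped hyperbolic manifolds that are
isospectral and not isometric}, Rocky Mountain J. Math. 54 (2024), 809--821.

\bibitem{Lu}
A.~Lubotzky, \emph{The expected number of random elements to generate a finite
group}, J. Algebra 257 (2002), 452--459.

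\bibitem{Mc}
D.~B. McReynolds, \emph{Isospectral locally symmetric manifolds}, Indiana Univ.
Math. J. 63 (2014), 533--549.

\bibitem{My}
R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49
(1993), 115--127.

\bibitem{Pe}
A.~Perucca, \emph{Prescribing valuations of the order of a point in the
reductions of abelian varieties and tori}, J. Number Theory 129 (2009), 469--476.

\bibitem{Reid}
A.~W. Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic 2-
and 3-manifolds}, Duke Math. J. 65 (1992), 215--228.

\bibitem{Su}
T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math.
121 (1985), 169--186.

\bibitem{Th}
W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math.
Soc. 59 (1986), no.~339, 99--130.

\bibitem{Vig}
M.-F. Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non
isom\'etriques}, Ann. of Math. 112 (1980), 21--32.

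\bibitem{Wi}
D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of
Math. Studies 209, Princeton Univ. Press, 2021.

\end{thebibliography}
\end{document}
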